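# An elementary proof of the tensor square theorem for GLₙ(q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteiro and Stasinski constructed an irreducible character $\sigma$ of $\mathrm{GL}_n(q)$ whose square contains every irreducible character trivial on the centre. Their proof rests on the Deligne–Lusztig formula for the square of the Steinberg character. We give a short proof from first principles. A product of two explicit matrix coefficients of $\sigma$ is, up to a twist, the indicator function of a set. Reduction modulo $p$ shows that the sum of this set is nonzero in every representation with a nonzero vector fixed by the diagonal torus.

## 1. Introduction

Let $G=\mathrm{GL}_n(q)$, where $q$ is a power of the prime $p$, and let $Z$ be its centre. Put $d=\gcd(n,q-1)$ and $m=n/d$, and fix a character $\epsilon$ of $\mathbb F_q^\times$ of order $d$. Let $P$ be the group of block upper triangular matrices $g\in G$ with $d$ diagonal blocks $g_0,\dots,g_{d-1}$ of size $m$. Writing $\mathrm{St}_m$ for the Steinberg character of $\mathrm{GL}_m(q)$, define

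$$
\theta(g)=\prod_{j}\epsilon^j(\det g_j),\qquad
\lambda(g)=\theta(g)\prod_j \mathrm{St}_m(g_j),\qquad
\sigma=\mathrm{Ind}_P^G\lambda .
$$

**Theorem 1** (Monteiro–Stasinski [MS, Lemma 3.3 and Theorem 3.4]). *The character $\sigma$ is irreducible, and $\sigma^2$ contains every irreducible character of $G$ that is trivial on $Z$.*

### Previous work

Heide, Saxl, Tiep and Zalesski [HSTZ] proved that the Steinberg square of a finite simple group of Lie type contains every irreducible character, except for $\mathrm{PSU}_n(q)$ with $n\ge3$ coprime to $2(q+1)$. This essentially covers the case $d=1$.

The only proof of Theorem 1 that I know of is the one in [MS]. It has the following steps.

1. Nonlinear irreducible representations trivial on $Z$ have nonzero vectors fixed by the diagonal torus.
2. The Steinberg square is a positive combination of the permutation characters on the cosets of all maximal tori. This is quoted from Deligne and Lusztig [DL, 7.15.2], and [HSTZ] relies on it too.
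3. A Mackey decomposition of $\sigma^2$ and restriction to the Levi subgroup of $P$ reduce the nonlinear case to steps 1 and 2.
4. Other Mackey terms supply the linear characters, and $\mathrm{GL}_2(2)$ is checked separately.

### What is new

We replace steps 2–4 by one computation (Lemma 1) and a short observation about $p$-groups (Lemma 2). The proof uses no Deligne–Lusztig theory, no nonsplit tori and no values of the Steinberg character. It has no exceptional pairs $(n,q)$. The same argument gives a more general result on products of two characters (Theorem 2).

For step 1 we keep the idea of [MS, Theorem 2.3 and Remark 2.4], which appears for other tori in [HSTZ], and prove it directly in Lemma 3. The block permutations in Lemma 1 are also those of [MS]. The cancellation of signs in that lemma resembles the one in Gow's formula for the bilinear form on the Steinberg module; see [Ge, §3].

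### Prerequisites

Let $B$, $T$, $U$ and $W$ be the groups of upper triangular, diagonal, *lower* unitriangular and permutation matrices in $G$. Put $W_P=W\cap P$. For $X\subseteq G$, let $\widehat X\in\mathbb ZG$ be the sum of the elements of $X$.

Beyond basic representation theory, we use four textbook facts.

* **Steinberg's construction** [St]. The Steinberg representation of $G$, which is irreducible, is spanned by the right translates of the function equal to $\mathrm{sgn}(w)$ on $Bw$, for $w\in W$, and zero elsewhere.
* **The Bruhat decomposition.** We have $G=\bigsqcup_{w\in W}BwB$ and $P=\bigsqcup_{w\in W_P}BwB$.
* The elementary matrices $I+ae_{jk}$, $j\neq k$, generate $\mathrm{SL}_n(q)$.
* The augmentation ideal of $\mathbb F_pU$ is nilpotent, since $U$ is a $p$-group.

A *coefficient* of a character $\pi$ is a function $g\mapsto\langle gu,v\rangle$, where $u,v$ lie in a unitary representation affording $\pi$. The product of a coefficient of $\pi$ and a coefficient of $\pi'$ is a coefficient of $\pi\pi'$. Schur orthogonality gives the following test.

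> $(*)$ If $F$ is a coefficient of $\pi$, and $\sum_{g\in G}\overline{F(g)}\,g$ is nonzero on an irreducible $\mathbb CG$-module $E$, then $E$ occurs in $\pi$.

## 2. The proof

**Lemma 1.** *Let $i\in\mathbb Z/d$, and let $x\in W$ carry the $j$th block of coordinates onto the $(i-j)$th for every $j\in\mathbb Z/d$. Put $B^x=x^{-1}Bx$ and*

$$
S=\bigsqcup_{w\in W_P}\,(Bw\cap wB^x).
$$

*Then the function equal to $\epsilon^i\circ\det$ on $S$ and zero elsewhere is a coefficient of $\sigma^2$.*

*Proof.* Define

$$
f(g)=\begin{cases}\mathrm{sgn}(w)\,\theta(g)&\text{if } g\in Bw,\ w\in W_P,\\ 0&\text{if } g\notin BW_P.\end{cases}\tag{1}
$$

By Steinberg's construction in each block, the right $P$-translates of $f$ span a representation affording $\lambda$. Since $f$ is supported on $P$, its right $G$-translates span the induced representation, which affords $\sigma$. Now $f(g)$ is the value at $1$ of the translate of $f$ by $g$, so $f$ is a coefficient of $\sigma$, say $f(g)=\langle gu,v\rangle$. Hence

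$$
h(g)=\overline{f(xg^{-1}x^{-1})}=\langle gx^{-1}v,\,x^{-1}u\rangle
$$

is also a coefficient of $\sigma$. As $x$ normalises $W_P$, the function $h$ equals $\mathrm{sgn}(w')\,\theta(xgx^{-1})$ on $w'B^x$, for $w'\in W_P$, and vanishes elsewhere.

If $g\in Bw\cap w'B^x$, then $gx^{-1}\in Bwx^{-1}\cap w'x^{-1}B$, so $w=w'$ by the Bruhat decomposition. Thus $fh$ is supported on $S$. On $S$ the signs cancel, leaving

$$
f(g)h(g)=\theta(g)\,\theta(xgx^{-1})=\prod_j\epsilon^{j+(i-j)}(\det g_j)=\epsilon^i(\det g).\qquad\blacksquare
$$

**Lemma 2.** *Let $U_1,\dots,U_r$ be nontrivial subgroups of $U$, and let $c_1,\dots,c_r\in\mathbb ZG$. Let $E_0$ be a nonzero subspace of a $\mathbb CG$-module, stable under every $\widehat U_k$. Then $a=1+\sum_k c_k\widehat U_k$ does not annihilate $E_0$.*

*Proof.* Take $0\ne v\in E_0$ and put $\Lambda=\mathbb ZG\,v$. This is a nonzero free abelian group of finite rank, so $\Lambda\ne p\Lambda$, and hence $v\notin p\Lambda$.

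Modulo $p$, each $\widehat U_k$ lies in the nilpotent augmentation ideal of $\mathbb F_pU$. So there is a longest product $y$ of the $\widehat U_k$ (possibly empty, with repetitions allowed) such that $yv\notin p\Lambda$. Then $yv\in E_0$, and by maximality $a\,yv\equiv yv\not\equiv0 \pmod{p\Lambda}$. $\blacksquare$

**Lemma 3.** *Let $\tau$ be a linear character of $T$. Let $E$ be a $\mathbb CG$-module on which $Z$ acts by $\tau|_Z$ and $\mathrm{SL}_n(q)$ acts nontrivially. Then $E$ contains a nonzero vector on which $T$ acts by $\tau$.*

*Proof.* The conjugates of the abelian group $V=\{I+\sum_{k<n}a_ke_{kn}\}$ generate $\mathrm{SL}_n(q)$. So $V$ has an eigenvector $v\in E$ with nontrivial character. Since $\mathrm{GL}_{n-1}(q)$ permutes the nontrivial characters of $V$ transitively, we may take this character to be $\psi(\sum_k a_k)$, where $\psi$ is a nontrivial additive character of $\mathbb F_q$.

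For $t=\mathrm{diag}(t_1,\dots,t_n)$, the vector $tv$ has $V$-character $\psi(\sum_k a_kt_n/t_k)$. These characters are distinct for distinct cosets $tZ$. Hence $\sum_{t\in T/Z}\tau(t)^{-1}tv$ is nonzero, and $T$ acts on it by $\tau$. $\blacksquare$

**Proof of Theorem 1.** Let $E$ be an irreducible $\mathbb CG$-module on which $Z$ acts trivially. By $(*)$ and Lemma 1, it occurs in $\sigma^2$ if we can choose $i$ and $x$ so that

$$
A=\sum_{g\in S}\epsilon^{-i}(\det g)\,g
$$

is nonzero on $E$.

Suppose that $\mathrm{SL}_n(q)$ acts trivially. Then $E$ affords $\chi\circ\det$ with $\chi^n=\chi^{q-1}=1$, so $\chi=\epsilon^i$ for some $i$. For this $i$ and any corresponding $x$, the element $A$ acts as the scalar $|S|$. This is nonzero because $1\in S$.

Otherwise take $i=-1$ and let $x$ be the antidiagonal permutation matrix, so that $B^x=UT$. We must show that $\widehat S$ is nonzero on $E'=E\otimes(\epsilon\circ\det)$.

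Put $U_w=U\cap w^{-1}Bw$, so that $Bw\cap wB^x=wU_wT$. The group $U_w$ is normalised by $T$ and is trivial for $w=1$. For $w\ne1$ it is nontrivial, since it contains $I+e_{kj}$ whenever $j<k$ and $w(j)>w(k)$. We have

$$
\widehat S=\Bigl(1+\sum_{1\neq w\in W_P}w\,\widehat U_w\Bigr)\widehat T .
$$

Since $\epsilon^n=1$, Lemma 3 applies to $E'$ with $\tau=1$, so $E_0=\widehat TE'$ is nonzero. Each $\widehat U_w$ commutes with $T$ and therefore preserves $E_0$. Lemma 2 now gives $\widehat SE'\ne0$. This proves the assertion about $\sigma^2$.

Irreducibility follows from the usual norm computation. By Mackey's formula and the Bruhat decomposition, the inner product of $\mathrm{Ind}_B^G\theta$ with itself is the number of $w\in W$ fixing $\theta|_T$. For $\mathrm{Ind}_B^P\theta$ it is the number of such $w$ in $W_P$. As $1,\epsilon,\dots,\epsilon^{d-1}$ are distinct, both numbers equal $|W_P|$. Decomposing $\mathrm{Ind}_B^P\theta=\sum_k m_k\lambda_k$ into distinct irreducibles, we get

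$$
\sum_k m_k^2=|W_P|\ \ge\ \sum_k m_k^2\,\langle \mathrm{Ind}_P^G\lambda_k,\mathrm{Ind}_P^G\lambda_k\rangle .
$$

So every $\mathrm{Ind}_P^G\lambda_k$ is irreducible. Finally, $\lambda$ is one of the $\lambda_k$, because $f(bg)=\theta(b)f(g)$ for $b\in B$. $\blacksquare$

## 3. A generalisation

This section is not needed for Theorem 1. Now let $P$ have diagonal blocks of arbitrary sizes $n_j$, and let $\theta(g)=\prod_j\chi_j(\det g_j)$ for arbitrary linear characters $\chi_j$ of $\mathbb F_q^\times$. Let $\sigma(P,\theta)$ be the character of $G$ induced from $g\mapsto\theta(g)\prod_j\mathrm{St}_{n_j}(g_j)$. The argument above shows that it is irreducible when the $\chi_j$ are distinct.

**Theorem 2.** *For any two such pairs, $\sigma(P,\theta)\,\sigma(P',\theta')$ contains every irreducible $\mathbb CG$-module $E$ on which $Z$ acts by $\theta\theta'$ and $\mathrm{SL}_n(q)$ acts nontrivially.*

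*Proof.* Define $f$ and $f'$ by (1) for the two pairs, and let $x$ be the antidiagonal permutation matrix. Then $F(g)=f(g)\,\overline{f'(xg^{-1}x^{-1})}$ is a coefficient of the product. Put $H=P\cap x^{-1}P'x$. The computations of Section 2 show that $F$ is supported on

$$
\bigsqcup_{w\in W\cap H}wU_wT,
$$

where it equals the linear character $\kappa(g)=\theta(g)\theta'(xgx^{-1})$ of $H$.

For $w\in W\cap H$ we have $\kappa(w)=\pm1$. Also $\kappa$ is trivial on the $p$-group $U_w\le H$, because its order divides $q-1$. Let $E_0$ be the $\kappa|_T$-eigenspace of $T$ in $E$. It is nonzero by Lemma 3 and is stable under each $\widehat U_w$. On $E_0$, the element $\sum_g\overline{F(g)}\,g$ acts as

$$
|T|\Bigl(1+\sum_{1\ne w\in W\cap H}\kappa(w)\,w\,\widehat U_w\Bigr).
$$

This is nonzero by Lemma 2, so $(*)$ applies. $\blacksquare$

Monteiro and Stasinski ask whether, for a square $\zeta=\chi^2\in\mathrm{Irr}(Z)$, some irreducible character of $G$ has a square containing all irreducible characters over $\zeta$. They show that this holds if $\chi$ extends to $G$, and that it can fail otherwise [MS, Corollary 4.4 and Example 4.5].

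Theorem 2 shows that it also holds whenever $\zeta$ does not extend to $G$. In that case $n\geq2$, $\chi\ne1$, and every irreducible character over $\zeta$ is nontrivial on $\mathrm{SL}_n(q)$. Identifying $Z$ with $\mathbb F_q^\times$, one can take $\sigma(P,\theta)$ with block sizes $(n-1,1)$ and characters $(1,\chi)$.
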